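\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Gbb}{{\mathbb{G}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\cd}{{\check\delta}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

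\title[Subvarieties of nonsingular hypersurface sections]{Toric and abelian
subvarieties of nonsingular hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a nonsingular $m$-dimensional section of an arbitrary projective
variety by a hypersurface of degree $d\ge 3$, in characteristic zero. We prove
that if an $n$-dimensional normal variety satisfying Bott vanishing maps
finitely to $X$, then $(d-1)(2n-m)\le n+1$. Hence images of toric or abelian
varieties in $X$, and subvarieties with a polarized endomorphism, have
dimension at most $(2m+1)/3$, and at most $m/2$ if $2d>m+5$. The hypersurface
need not be general, and the degree and singularities of the subvariety are
unrestricted.

The inequality is optimal for every $n$ when $d=3,4$, and in no degree can the
factor $d-1$ be raised beyond $d-\frac12$. It is proved by computing the top
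power of the hyperplane class in a Koszul matrix factorization. We also
construct nonsingular varieties of every positive dimension which have the
Segre zeta function of a complete intersection without being complete
intersections.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $k$ be an algebraically closed field of characteristic $0$. Let
$W\subseteq\Pbb^N$ be a variety of dimension $m+1$, and let $F$ be a form of
degree $d\ge 2$ which does not vanish on $W$. We call the scheme
\begin{equation}\label{eq:X}
X=W\cap\{F=0\}
\end{equation}
a {\em hypersurface section of degree $d$.} For instance, a nonsingular
complete intersection is a hypersurface section of degree $d$ if one of its
equations has degree~$d$. We ask how large a toric or abelian subvariety of
$X$ can be, assuming only that $X$ is nonsingular.

The question is suggested by the behavior of Segre classes in low codimension.
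Aluffi~\cite{A} attaches to a homogeneous ideal a rational function, its
{\em Segre zeta function,} whose poles have the form $-1/d$ for degrees $d$ of
generators. He deduces that certain local complete intersections with few
equations are numerically complete intersections, in agreement with
Hartshorne's conjecture~\cite{Ha}. One equation can already be very
restrictive. If a nonsingular hypersurface of degree $d$ contains a complete
intersection $Z$ of more than half its dimension, then $-1/d$ is a pole of the
zeta function of $Z$ (see~\S\ref{sec:short}), so that $Z$ is itself a
hypersurface section of degree~$d$. One may expect every subvariety of small
codimension in $X$ to resemble a hypersurface section, and so to be far from
toric. We prove this last assertion, for subvarieties with arbitrary
singularities and for every~$W$. (Theorem~\ref{thm:main} is a more general
statement, in which $X$ may be singular.)

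\begin{theorem*}
Let $X$ be a nonsingular hypersurface section of degree $d\ge 3$ and
dimension~$m$, and let $Z\subseteq X$ be a subvariety of dimension~$n$. Assume
that $Z$ is the image of a complete toric variety or of an abelian variety
under a morphism, or that $Z$ has a polarized endomorphism. Then
\[
2n-m\le \frac{n+1}{d-1}\quad.
\]
In particular $n\le (2m+1)/3$, and $n\le m/2$ if $2d>m+5$.
\end{theorem*}

Here an endomorphism $\varphi$ is {\em polarized\/} if
$\varphi^*\cL\cong\cL^a$ for an ample line bundle $\cL$ and some $a\ge 2$. The
only property of these three classes of varieties that we use is Bott
vanishing.

The bound $n\le m/2$ is classical for linear subspaces of nonsingular
hypersurfaces. For toric subvarieties it fails in every degree, by an amount
proportional to~$n$, and the theorem comes close to the exact proportion.
There are toric examples with $2n-m=(n+1)/(d-\frac12)$ and $n$ arbitrarily
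large (Example~\ref{ex:toric}). For cubics and quartics the theorem is optimal
for every $n$ (Example~\ref{ex:sharp}).

Earlier results of this kind mostly concern the case $Z=X$. Nonsingular images
of projective spaces and of toric varieties were studied by
Lazarsfeld~\cite{La} and by Occhetta and Wi\'sniewski~\cite{OW}.
Sommese~\cite{So} showed that an abelian variety of dimension $\ge 2$ is not an
ample divisor in a manifold. Paranjape and Srinivas~\cite{PS} and
Beauville~\cite{Be} determined which nonsingular hypersurfaces have
endomorphisms of degree $>1$. Closest to us is the work of Kawakami and
Totaro~\cite{KT}, who prove Bott vanishing for varieties with a polarized
endomorphism, and show that it fails on nonlinear nonsingular hypersurfaces of
dimension $\ge 3$. They transfer the vanishing along a finite map by means of
a trace, which requires the map to be surjective. For proper subvarieties there
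are strong results when $X$ is very general (Ein~\cite{Ein}, Voisin~\cite{V}),
or when the subvarieties sweep out $X$ (Beheshti and Starr~\cite{BS}). We do
not know of an earlier bound covering the classes of subvarieties in the
theorem on every nonsingular~$X$.

The elementary argument in~\S\ref{sec:short} treats the case in which $d$
exceeds the degrees of the equations of~$Z$. The proof of the theorem uses two
facts about differential forms on a cone, given in~\S\ref{sec:forms}.
In~\S\ref{sec:cycles} we associate with $F$ a cycle in a Koszul matrix
factorization, and use Bott vanishing to lower the degree of the differential
forms occurring in it. In~\S\ref{sec:main} we show that this degree is at
least $2n-m$. The same section contains refinements for toric, Fano and
Calabi--Yau varieties.

Examples are collected in~\S\ref{sec:ex}. In degree $2$ our inequality carries
no information, but the construction of the examples still applies. It
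produces nonsingular limits of complete intersections which are not complete
intersections, and shows that a degree occurring in every homogeneous
reduction of an ideal need not contribute a pole to its Segre zeta function
(Proposition~\ref{prop:zeta}). This bears on the first problem
in~\cite[\S6]{A}.

\begin{remark}
We do not prove any new case of Hartshorne's conjecture itself, and for
$d\ge 5$ we do not determine the best constant between $d-1$ and $d-\frac12$.
\qede\end{remark}

\section{A shortcut in large degree}\label{sec:short}

Take $W=\Pbb^{m+1}$, and let $Z\subseteq X$ be nonsingular, of dimension
$n>m/2$. Its codimension $c=m+1-n$ in $\Pbb^{m+1}$ is then at most~$n$. The
differential of $F$ is a section of the twisted conormal bundle $N^\vee_Z(d)$,
and it vanishes exactly at the points of $Z\cap\Sing X$. So if $X$ is
nonsingular, then
\begin{equation}\label{eq:top}
c_c(N_Z^\vee(d))\cap[Z]=\sum_{i=0}^c c_i(N_Z^\vee(d-1))\,H^{c-i}\cap[Z]
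\end{equation}
must be zero; here $H$ is the hyperplane class.

If the ideal $I$ of $Z$ is generated by a regular sequence of degrees
$d_1,\dots,d_c$, then its Segre zeta function is
$\zeta_I(t)=\prod_i d_it/(1+d_it)$, and \eqref{eq:top} has degree
\[
\prod_i d_i(d-d_i)=(-1)^c\,\frac{(\deg Z)^2}{\zeta_I(-1/d)}\quad.
\]
Thus $-1/d$ must be a pole. For any nonsingular $Z$ cut out by forms of degree
less than~$d$, the bundle $N_Z^\vee(d-1)$ is globally generated. The terms
of~\eqref{eq:top} then have nonnegative degree and the first has positive
degree, so $X$ is singular.

This proves $n\le m/2$ once $d$ is large with respect to~$Z$. But the
equations of a toric or abelian subvariety of given dimension may have
arbitrarily high degree, and the subvarieties we need to consider are
typically singular. In what follows, vanishing theorems on a finite cover of
$Z$ take the place of information on its equations.

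\section{Differential forms on a cone}\label{sec:forms}

Let $Y$ be a normal projective variety of dimension $n\ge 1$, and let
$f:Y\to\Pbb^N$ be a finite morphism. Let $\cL=f^*\cO(1)$, and let
$h_0,\dots,h_N\in H^0(Y,\cL)$ be the pull-backs of the coordinates. We write
$\Omega_Y^{[p]}$ for the double dual of $\Omega^p_Y$.

\begin{defin}
The pair $(Y,\cL)$ {\em satisfies Bott vanishing\/} if
$H^q(Y,\Omega_Y^{[p]}\otimes\cL^t)=0$ for all $p\ge0$, $q>0$, $t>0$.
\qede\end{defin}

\begin{example}\label{ex:bott}
This holds for every ample $\cL$ in each of the following cases:
\begin{itemize}
\item $Y$ is an abelian variety, since $\Omega^p_Y$ is then trivial and ample
line bundles have no higher cohomology;
\item $Y$ is a projective toric variety (Bott--Steenbrink--Danilov; see
\cite[Theorem~9.3.1]{CLS});
\item $Y$ is a normal projective variety with a polarized, or more generally
an int-amplified, endomorphism~\cite{KT}.\qede
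\end{itemize}
\end{example}

Let $\pi:U=\Spec_Y\bigoplus_{t\in\Zbb}\cL^t\to Y$ be the cone over $Y$ with
its vertex removed, and set
\[
\cF^p=\pi_*\Omega^{[p]}_U=\bigoplus_{t\in\Zbb}\cF^p_t\quad,\qquad
\cF=\bigoplus_{p=0}^{n+1}\cF^p\quad.
\]
We call $p$ the {\em form degree\/} and $t$ the {\em weight;\/} the weight is
the grading given by the action of $\Gbb_m$, and $\cF^0_t=\cL^t$. Contraction
with the Euler vector field is an odd derivation $\iota$ of the algebra $\cF$.
It preserves weights, $\iota^2=0$, and $\iota(\dd a)=ta$ for a section $a$
of~$\cL^t$. If $y$ is a local generator of $\cL$, then locally
$\cF^p_t=y^t\big(\Omega_Y^{[p]}\oplus\frac{\dd y}y\wedge\Omega_Y^{[p-1]}\big)$.
So there are exact sequences
\begin{equation}\label{eq:euler}
0\longrightarrow\Omega_Y^{[p]}\otimes\cL^t\longrightarrow\cF^p_t
\overset{\iota}\longrightarrow\Omega_Y^{[p-1]}\otimes\cL^t\longrightarrow0\quad.
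\end{equation}
In particular, Bott vanishing implies that $H^q(Y,\cF^p_t)=0$ for $q>0$,
$t>0$.

The first fact we need is a cochain version of the statement
$c_1(\cL)^n\ne0$. We denote by $\cd$ the \v Cech differential for a finite
affine open cover of $Y$.

\begin{lemma}\label{lem:nonzero}
Let $b^q\in\check C^q(\cF_0^{q+1})$, $q=0,\dots,n$, be cochains such that
$\iota b^0=1$ and $\iota b^q=\cd b^{q-1}$ for $q\ge1$. Then $b^n\ne0$.
\end{lemma}

\begin{proof}
The sequences~\eqref{eq:euler} with $t=0$ give connecting homomorphisms
\[
H^0(Y,\cO_Y)\to H^1(Y,\Omega_Y^{[1]})\to\cdots\to H^n(Y,\Omega_Y^{[n]})\quad,
\]
and the cocycle $\iota b^n$ represents the image of $1$. It suffices to show
that this image is not zero. For $(\Pbb^n,\cO(1))$ the sheaf $\cF^p_0$ is a
sum of copies of $\cO(-p)$, which has no cohomology for $1\le p\le n$; so in
this case all the homomorphisms are isomorphisms.

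In general, a linear projection gives a finite surjective morphism
$\nu:Y\to\Pbb^n$ with $\nu^*\cO(1)=\cL$. Pulling back forms is compatible
with~\eqref{eq:euler}. Moreover, the map
$\Omega^n_{\Pbb^n}\to\nu_*\Omega_Y^{[n]}$ is split by the trace divided by
$\deg\nu$, so it is injective on $H^n$. The statement follows.
\end{proof}

For the second fact, let $\Lambda=\bigoplus_i\Lambda^i$ be the exterior
algebra over $k$ on symbols $e_0,\dots,e_N$. We call $i$ the {\em exterior
degree.} Let
\[
\cA=\cF\otimes_k\Lambda\quad,
\]
where the $e_\alpha$ anticommute with forms of odd degree. Extend $\iota$ to
$\cA$ by $\iota e_\alpha=0$, and let $\partial$ be the odd derivation which is
zero on $\cF$ and satisfies $\partial e_\alpha=h_\alpha$. Then
$\partial^2=0$ and $\iota\partial+\partial\iota=0$.

\begin{lemma}\label{lem:koszul}
Assume that $H^q(Y,\cF^p_{t-1-q})=0$ for $1\le q\le n$. Then every
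$\partial$-cycle in $H^0(Y,\cF^p_t)\otimes\Lambda^i$ is the boundary of an
element of $H^0(Y,\cF^p_{t-1})\otimes\Lambda^{i+1}$. In particular, this holds
if $(Y,\cL)$ satisfies Bott vanishing and $t\ge n+2$.
\end{lemma}

\begin{proof}
Where $h_\alpha\ne0$, multiplication by $e_\alpha/h_\alpha$ is a contracting
homotopy for $\partial$. So the sheaf $\mathscr Z$ of cycles in
$\cF^p_t\otimes\Lambda^i$ has a resolution
\[
\cdots\to\cF^p_{t-3}\otimes\Lambda^{i+3}\to\cF^p_{t-2}\otimes\Lambda^{i+2}
\to\cF^p_{t-1}\otimes\Lambda^{i+1}\to\mathscr Z\to0\quad.
\]
Break it into short exact sequences. By the hypothesis, and since cohomology
vanishes in degrees $>n$, the kernel of the map onto $\mathscr Z$ has $H^1=0$.
Hence that map is surjective on global sections.
\end{proof}

\section{Koszul cycles and equations}\label{sec:cycles}

We keep the notation of~\S\ref{sec:forms}. For a homogeneous polynomial $G$
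vanishing on $f(Y)$, let
\[
\gamma_G=\sum_\alpha\frac{\partial G}{\partial x_\alpha}(h)\,e_\alpha
\in H^0(Y,\cA)\quad.
\]
Then $\iota\gamma_G=0$, and $\partial\gamma_G=(\deg G)\,G(h)=0$ by Euler's
formula. Fix one such polynomial $F$, of degree $d\ge2$. Write
$\gamma=\gamma_F=\sum_\alpha g_\alpha e_\alpha$, and define
\[
D:\cA\to\cA\quad,\qquad Da=\iota a+\partial a-\gamma a\quad.
\]
Since $\gamma$ is odd and $(\iota+\partial)\gamma=0$, we have $D^2=0$. The
operator $\partial-\gamma$ is, up to constants, the pull-back of the Koszul
matrix factorization of $F$, which goes back to Tate~\cite{Tate} and
Eisenbud~\cite{Eis}.

\begin{defin}\label{def:cycle}
An {\em $F$-cycle of order $\le\ell$\/} is a global section $u$ of $\cA$ such
that $Du=0$ and
\[
u=1+\sum_{r\ge1}\ \sum_{p=0}^{\min(r,\ell)}u_{r,p}\quad,\qquad
u_{r,p}\in H^0\big(Y,\cF^p_{r(d-2)+p}\big)\otimes\Lambda^{2r-p}\quad.
\]
The sum is finite, since $\Lambda^i=0$ for $i>N+1$.
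\qede\end{defin}

One such cycle can be written down using derivatives, in the manner of Herzog's
formulas for Koszul cycles in characteristic zero~\cite{He}.

\begin{lemma}\label{lem:exp}
There is an $F$-cycle of order $\le n+1$.
\end{lemma}

\begin{proof}
We have $\sum g_\alpha h_\alpha=0$ and
$\sum g_\alpha\,\dd h_\alpha=\dd(F(h))=0$. Hence
$\sum h_\alpha\,\dd g_\alpha=0$. It follows that the even element
\[
z=\frac1{d-1}\sum_\alpha \dd g_\alpha\, e_\alpha
\in H^0(Y,\cF^1_{d-1})\otimes\Lambda^1
\]
satisfies $\partial z=0$ and $\iota z=\gamma$. So
$(\iota+\partial)\exp(z)=\gamma\exp(z)$, that is, $D\exp(z)=0$. The term
$z^r/r!$ lies in the space prescribed for $u_{r,r}$, and it is zero for
$r>n+1$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\ell\ge1$, and assume that the hypothesis of Lemma~\ref{lem:koszul} holds
for $p=\ell$ and all $t\ge\ell(d-1)$. If there is an $F$-cycle of order
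$\le\ell$, then there is one of order $\le\ell-1$.
\end{lemma}

\begin{proof}
Let $u$ have order $\le\ell$. The part of form degree $\ell$ of the equation
$Du=0$ reads
\[
\partial u_{r,\ell}=\gamma u_{r-1,\ell}\qquad(r\ge\ell)\quad,
\]
where $u_{\ell-1,\ell}=0$. Set $w_r=0$ for $r<\ell$. For $r\ge\ell$ we
construct inductively
\[
w_r\in H^0\big(Y,\cF^\ell_{r(d-2)+\ell-1}\big)\otimes\Lambda^{2r-\ell+1}
\quad\text{such that}\quad
\partial w_r=u_{r,\ell}+\gamma w_{r-1}\quad.
\]
The right-hand side lies in $H^0(Y,\cF^\ell_t)\otimes\Lambda^{2r-\ell}$, with
$t=r(d-2)+\ell\ge\ell(d-1)$. It is a $\partial$-cycle:
\[
\partial(u_{r,\ell}+\gamma w_{r-1})
=\gamma u_{r-1,\ell}-\gamma(u_{r-1,\ell}+\gamma w_{r-2})=0\quad.
\]
So $w_r$ exists by Lemma~\ref{lem:koszul}. The sum $w=\sum_r w_r$ is finite,
and
\[
u-Dw=u-\sum_{r\ge\ell}u_{r,\ell}-\sum_{r\ge\ell}\iota w_r\quad.
\]
As $\iota w_r$ lies in the space prescribed for $u_{r,\ell-1}$, this is an
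$F$-cycle of order $\le\ell-1$.
\end{proof}

\begin{corol}\label{cor:order}
If $(Y,\cL)$ satisfies Bott vanishing, then there is an $F$-cycle of order
$\le\lfloor(n+1)/(d-1)\rfloor$.
\end{corol}

\begin{proof}
Start from Lemma~\ref{lem:exp}. Lemma~\ref{lem:lower} applies as long as
$\ell(d-1)\ge n+2$.
\end{proof}

In large degree, forms of positive degree are not needed.

\begin{lemma}\label{lem:zero}
Assume that $d\ge n+3$ and that $H^q(Y,\cL^t)=0$ for $q>0$, $t>0$. Then there
is an $F$-cycle of order $\le0$.
\end{lemma}

\begin{proof}
Set $u_{0,0}=1$, and solve $\partial u_{r,0}=\gamma u_{r-1,0}$ successively for
$r\ge1$. The right-hand side is a $\partial$-cycle, because $\partial\gamma=0$
and $\gamma^2=0$. Its coefficients have weight $r(d-2)+1\ge n+2$, so
Lemma~\ref{lem:koszul} applies with $p=0$. Finally, $\iota u_{r,0}=0$ for
all~$r$.
\end{proof}

\section{The dimension bound}\label{sec:main}

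We return to the hypersurface section $X$ of~\eqref{eq:X}, of dimension $m$
and degree $d\ge2$. The general form of our result bounds from below the
singular locus of $X$ along the subvariety. By convention,
$\dim\emptyset=-1$.

\begin{theorem}\label{thm:main}
Let $Y$ be a normal projective variety of dimension $n\ge1$, and let
$f:Y\to X$ be a finite morphism such that $(Y,f^*\cO(1))$ satisfies Bott
vanishing.
\begin{enumerate}
\item If $X$ is nonsingular along $f(Y)$, then $(d-1)(2n-m)\le n+1$.
\item If $W$ is nonsingular along $f(Y)$, then
\[
\dim\big(f(Y)\cap\Sing X\big)\ge 2n-m-1-\left\lfloor\frac{n+1}{d-1}\right\rfloor
\quad.
\]
\end{enumerate}
\end{theorem}

The theorem stated in the introduction is contained in the following
consequence.

\begin{corol}\label{cor:intro}
Let $X$ be nonsingular, with $d\ge3$, and let $Z\subseteq X$ be a subvariety of
dimension~$n$. If $Z$ is the image of a complete toric variety or of an
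abelian variety, or if $Z$ has a polarized endomorphism, then
\[
n\le\frac{(d-1)m+1}{2d-3}\quad.
\]
In particular $n\le(2m+1)/3$, and $n\le m/2$ if $2d>m+5$.
\end{corol}

\begin{proof}
We may assume $n\ge 1$. A morphism from a complete toric variety to projective
space factors through a finite morphism from a projective toric variety, the
one associated with the polytope of the pull-back of $\cO(1)$
(\cite[\S6.2]{CLS}). A morphism from an abelian variety factors through a
finite morphism from a quotient abelian variety (\cite[\S3.3]{BL}). A
polarized endomorphism of $Z$ lifts to a polarized endomorphism of its
normalization. So in each case $Z$ is the finite image of a variety listed in
Example~\ref{ex:bott}, and the displayed inequality is a rearrangement of
Theorem~\ref{thm:main}~(1).

If $n>m/2$, then $2(2n-m)\le n+1$, which gives $3n\le 2m+1$. In this case we
also have
\[
d-1\le\frac{n+1}{2n-m}=\frac12+\frac{m+2}{2(2n-m)}\le\frac{m+3}2\quad,
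\]
so that $2d\le m+5$.
\end{proof}

\begin{example}
Taking $Y=X$, we see that Bott vanishing fails on every nonsingular
hypersurface section of degree $\ge3$ and dimension $\ge2$, whatever $W$ may
be. Taking $m=3$ and $d\ge5$, we see that every morphism from a complete toric
variety or an abelian variety to $X$ has image of dimension $\le1$. For $d=4$
the image can be a Kummer surface (Example~\ref{ex:sharp}).
\qede\end{example}

The proof also gives two refinements.

\begin{prop}\label{prop:refine}
Let $Y$ be a normal projective variety of dimension $n\ge2$, and let
$f:Y\to X$ be a finite morphism, with $X$ nonsingular along $f(Y)$.
\begin{enumerate}
\item If $Y$ is toric and $d\ge3$, then $(d-1)(2n-m)\le n$.
\item If $Y$ has log terminal singularities, $-K_Y$ is nef, and $d\ge n+3$,
then $n\le m/2$.
\end{enumerate}
\end{prop}

Part (2) applies to Fano and Calabi--Yau varieties. Its bound on $d$ cannot be
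lowered, since we may take for $Y=X$ a nonsingular hypersurface of degree
$n+2$ in~$\Pbb^{n+1}$.

All these statements rest on the next proposition. It uses no vanishing
hypothesis, and it is the only step which uses the nonsingularity of $X$.

\begin{prop}\label{prop:count}
Let $f:Y\to X\subseteq\Pbb^N$ be as in~\S\ref{sec:forms}, with $X$ nonsingular
along $f(Y)$. If there is an $F$-cycle of order $\le\ell$, then
$2n-m\le\ell$.
\end{prop}

\begin{proof}
Let $\cB$ be the quotient of $\cA$ by the ideal generated by the elements
$\gamma_G$, for all homogeneous $G$ in the ideal of $W$. These elements are
killed by $\iota$ and $\partial$, so $D$ acts on~$\cB$. Both the form degree
and the exterior degree are defined on $\cB$.

Since $X$ is a Cartier divisor in $W$ and is nonsingular along $f(Y)$, so
is~$W$. Along $f(Y)$, the gradients of the equations of $W$ therefore span a
subbundle of rank $N-m-1$, and the gradient of $F$ is nowhere contained in it.
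Hence $Y$ has a finite affine open cover on each member of which $\cB$ is an
exterior algebra over $\cF$ on $m+2$ generators, one of which is $\gamma$. We
use this cover for \v Cech cochains. Note that exterior degrees in $\cB$ are
at most $m+2$.

Let $V$ be an intersection of members of the cover. We claim:
\begin{quote}
$(*)$ If $a\in\cB(V)$ has form degree $\le\ell$ and exterior degree $\le i$,
and $Da=0$, then $a=Da'$ for some $a'\in\cB(V)$ of form degree $\le\ell$ and
exterior degree $\le i-1$.
\end{quote}
Indeed, let $a_i$ be the part of $a$ of exterior degree $i$. The part of
exterior degree $i+1$ of the equation $Da=0$ says that $\gamma a_i=0$. Since
$\gamma$ is one of the generators, $a_i=\gamma a''$ for some $a''$ of exterior
degree $i-1$ and form degree $\le\ell$; in particular $a=0$ if $i=0$. Now
\[
a+Da''=(a-a_i)+\iota a''+\partial a''
\]
is a $D$-cycle of form degree $\le\ell$ and exterior degree $\le i-1$. So
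$(*)$ follows by induction on $i$.

Let $u$ be the image in $H^0(Y,\cB)$ of an $F$-cycle of order $\le\ell$. Using
$(*)$ we find cochains $\theta^q\in\check C^q(\cB)$, $q\ge0$, such that
\begin{equation}\label{eq:theta}
D\theta^0=u\quad,\qquad D\theta^q=\cd\theta^{q-1}\quad(q\ge1)\quad.
\end{equation}
At each step the right-hand side is a $D$-cycle, because $D$ commutes with
$\cd$, $\cd u=0$ and $\cd^2=0$. Each step lowers the bound on the exterior
degree by one. Thus
\begin{equation}\label{eq:degrees}
\text{$\theta^q$ has form degree $\le\ell$ and exterior degree $\le m+1-q$.}
\end{equation}

Next, consider the homomorphism of $\cF$-algebras
\[
\rho:\cA\to\cF\quad,\qquad\rho(e_\alpha)=\dd h_\alpha\quad.
\]
For every homogeneous $G$ vanishing on $f(Y)$ we have
$\rho(\gamma_G)=\dd(G(h))=0$. So $\rho$ is defined on $\cB$, and
$\rho(\gamma)=0$. We also have $\rho\circ(\iota+\partial)=\iota\circ\rho$: both
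sides are odd derivations along $\rho$, they agree on $\cF$, and they both send
$e_\alpha$ to $h_\alpha$. Therefore
\[
\rho\circ D=\iota\circ\rho\quad.
\]
The form $\rho(u_{r,p})$ has weight $r(d-2)+p+(2r-p)=rd$, so the part of weight
$0$ of $\rho(u)$ is~$1$.

Let $b^q$ be the component of $\rho(\theta^q)$ in $\check C^q(\cF^{q+1}_0)$.
Applying $\rho$ to~\eqref{eq:theta} gives $\iota b^0=1$ and
$\iota b^q=\cd b^{q-1}$. By Lemma~\ref{lem:nonzero}, $b^n\ne0$. On the other
hand, \eqref{eq:degrees} shows that the forms occurring in $\rho(\theta^n)$
have degree at most $\ell+m+1-n$. Hence
\[
n+1\le\ell+m+1-n\quad,
\]
which is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Corollary~\ref{cor:order} and
Proposition~\ref{prop:count}.

For (2), let $\sigma=\dim(f(Y)\cap\Sing X)$; by (1) we may assume
$\sigma\ge0$. Choose forms $G_0,\dots,G_\sigma$ of degree $d-1$ with no common
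zero on $f(Y)\cap\Sing X$. Introduce new coordinates $t_0,\dots,t_\sigma$, let
$W'\subseteq\Pbb^{N+\sigma+1}$ be the cone defined by the extension of the
ideal of $W$, and let
\[
X'=W'\cap\{F+t_0G_0+\cdots+t_\sigma G_\sigma=0\}\quad.
\]
View $f$ as a morphism to $X'$, with $t_0=\cdots=t_\sigma=0$. The variety $W'$
is nonsingular along $f(Y)$, and there the differential of the equation of
$X'$ is $\dd F+\sum G_i\,\dd t_i$. This is nowhere zero on the tangent spaces
of $W'$, by the choice of the $G_i$. So $X'$ is nonsingular along $f(Y)$. It
has dimension $m+\sigma+1$, and (1) gives
$2n-m-\sigma-1\le\lfloor(n+1)/(d-1)\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
(1) By Theorem~\ref{thm:main} we only have to exclude the case in which
$\ell=2n-m$ satisfies $\ell(d-1)=n+1$. Then $1\le\ell<n$, since $d\ge3$ and
$n\ge2$. By duality,
$H^n(Y,\Omega_Y^{[p]})^\vee\cong H^0(Y,\Omega_Y^{[n-p]})$. This is zero for
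$p<n$, because a complete toric variety has no nonzero reflexive forms of
positive degree. By~\eqref{eq:euler}, $H^n(Y,\cF_0^\ell)=0$. Hence the
hypothesis of Lemma~\ref{lem:koszul} holds for $p=\ell$ and all $t\ge n+1$.
Corollary~\ref{cor:order} and Lemma~\ref{lem:lower} now give an $F$-cycle of
order $\le\ell-1$, which contradicts Proposition~\ref{prop:count}.

(2) For $t>0$ the class $t\,c_1(\cL)-K_Y$ is ample, so $H^q(Y,\cL^t)=0$ for
$q>0$ by the Kawamata--Viehweg theorem (\cite[Theorem~2.70]{KM}). Apply
Lemma~\ref{lem:zero} and Proposition~\ref{prop:count}.
\end{proof}

\section{Questions and examples}\label{sec:ex}

Theorem~\ref{thm:main} leaves the following questions open.\medskip

{\em (1) What is the best constant for $d\ge5$?}

The factor $d-1$ is optimal for $d=3,4$. In every degree, the best factor lies
between $d-1$ and $d-\frac12$. For images of projective spaces it lies between
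$d-1$ and~$d$.\smallskip

{\em (2) Does the theorem hold for all nonsingular divisors in $|\cO_W(d)|$?}

It does if $W$ is projectively normal. In general our proof needs the equation
to extend to $\Pbb^N$, in order to define $\gamma$ as a section of
$\cA$.\medskip

We justify the assertions made under (1) in~\S\ref{ss:joins}.
In~\S\ref{ss:zeta} we apply the same construction in degree $2$ to Segre zeta
functions.

\subsection{Joins}\label{ss:joins}
For $i=1,\dots,j$, let $C_i\subseteq\Abb^{v_i+1}$ be the cone defined by an
irreducible form $F_i$ of degree $d$, and let $c_i$ be the codimension of
$\Sing C_i$ in $C_i$. For $b\ge0$, let $Z$ be the projective variety whose
affine cone is
\[
C_1\times\cdots\times C_j\times\Abb^b\quad.
\]
Its dimension $n$ is given by $n+1=b+\sum v_i$.

\begin{lemma}\label{lem:join}
The variety $Z$ lies on a nonsingular hypersurface of degree $d$ in
$\Pbb^{m+1}$, where $2n-m=\sum_i(c_i-1)$.
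\end{lemma}

\begin{proof}
View $F=\sum F_i$ as a form in the $n+1+j$ coordinates of
$\prod\Abb^{v_i+1}\times\Abb^b$. Its critical locus has dimension
$s=n+1-\sum c_i$. Add $s$ variables $t_1,\dots,t_s$, and consider
$F+\sum t_iG_i$, where the $G_i$ are general forms of degree $d-1$ in all the
variables. The corresponding hypersurface contains $Z$, and by Bertini's
theorem it is nonsingular away from $t_1=\cdots=t_s=0$. A singular point on
this subspace would be a nonzero critical point of $F$ at which
$G_1,\dots,G_s$ all vanish, and there is no such point. The number of
variables is $m+2=2n+2+j-\sum c_i$.
\end{proof}

\begin{example}\label{ex:sharp}
For $d=3$, let each $C_i$ be the cone over a nonsingular plane cubic, with a
flex as origin. For $d=4$, let each $C_i$ be the cone over a Kummer quartic
surface. In both cases $v_i=d-1$ and $c_i=2$. Multiplication by $2$ induces an
endomorphism of the cubic, or of the Kummer surface, which pulls $\cO(1)$ back
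to $\cO(4)$. It is given by quartic forms whose only common zero on $C_i$ is
the origin. Together with the fourth powers of the coordinates of $\Abb^b$,
these forms define a polarized endomorphism of $Z$.

Given $n$, take $j=\lfloor(n+1)/(d-1)\rfloor$ and $b=n+1-j(d-1)$.
Lemma~\ref{lem:join} gives
\[
2n-m=\left\lfloor\frac{n+1}{d-1}\right\rfloor\quad.
\]
So Theorem~\ref{thm:main}~(1) is optimal for $d=3,4$ and every $n$.
\qede\end{example}

\begin{example}\label{ex:toric}
Let $d\ge3$, $b=0$, and let each $C_i$ be defined by
$x_1\cdots x_d=y_1\cdots y_d$. This is a normal toric cone, with $v_i=2d-1$
and $c_i=3$. So $Z$ is a toric variety with $n+1=j(2d-1)$, and
\[
2n-m=2j=\frac{n+1}{d-\frac12}\quad.
\]
For $j=1$, equality holds in Proposition~\ref{prop:refine}~(1).
\qede\end{example}

\begin{example}\label{ex:proj}
Let each $C_i$ be defined by $y_1\cdots y_d=y_0^d$, so that $v_i=d$ and
$c_i=2$. This cone is the image of $\Abb^d$ under the finite map
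\begin{equation}\label{eq:block}
(x_1,\dots,x_d)\mapsto(x_1\cdots x_d,\,x_1^d,\dots,x_d^d)\quad.
\end{equation}
Using $d$-th powers on $\Abb^b$, we obtain a finite morphism $\Pbb^n\to Z$. We
may take $j=\lfloor(n+1)/d\rfloor$, and then $2n-m=j$.

Every projective variety $Y$ of dimension $n$ maps finitely to $\Pbb^n$. Let
$m(Y,d)$ be the least dimension of a nonsingular hypersurface of degree $d$ to
which $Y$ maps finitely. For all the varieties in Example~\ref{ex:bott}, we
conclude that
\[
2n-\left\lfloor\frac{n+1}{d-1}\right\rfloor\le m(Y,d)\le
2n-\left\lfloor\frac{n+1}{d}\right\rfloor\quad.
\]
This determines $m(Y,d)$ whenever the two integer parts agree.
\qede\end{example}

\subsection{Quadrics and Segre zeta functions}\label{ss:zeta}
For $d=2$, the map~\eqref{eq:block} parametrizes a conic. Two copies of it give
a morphism from $\Pbb^3$ to a nonsingular four-dimensional quadric; such a
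morphism was found by Tango~\cite{Tango}. We will use more copies to produce a
cancellation in a Segre zeta function.

We need the following part of the main theorem of~\cite{A}, together with the
description of the lowest coefficient given in~\cite[\S5]{A}. If $I$ is
generated by forms of degrees $d_0,\dots,d_r$ and defines a nonsingular
variety $Z$ of codimension $c$, then $\zeta_I(t)\prod_i(1+d_it)$ is a
polynomial with lowest term $(\deg Z)\,t^c$ and highest term
$d_0\cdots d_r\,t^{r+1}$.

\begin{prop}\label{prop:zeta}
Let $n\ge1$ and $r\ge3n+3$. There is a nonsingular $n$-dimensional variety
$Z\subseteq\Pbb^{n+r}$, defined by an ideal $I$ generated by $r$ quadrics and
one quartic, such that:
\begin{enumerate}
\item $Z$ is a flat limit of nonsingular complete intersections of $r$
quadrics, and $\zeta_I(t)=(2t)^r/(1+2t)^r$;
\item $Z$ is not a complete intersection;
\item every homogeneous reduction of $I$ has a minimal generator of degree
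$4$, although $-1/4$ is not a pole of $\zeta_I(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Group the $n+r+1$ variables in pairs. To each pair $(x,y)$ assign the quadrics
$(xy,x^2,y^2)$, and to a remaining variable $x$, if there is one, assign
$(x^2,0)$. Each of these tuples satisfies a nondegenerate quadratic relation.
Altogether there are $\lceil3(n+r+1)/2\rceil\le2r$ entries. Adding zero
entries as needed, we obtain a morphism, given by quadrics, from $\Pbb^{n+r}$
to a nonsingular quadric $Q\subseteq\Pbb^{2r-1}$.

By Kleiman's transversality theorem~\cite{Kl}, the inverse image $V$ of a
general linear space $\Pbb^{r-1}\subseteq Q$ is nonsingular, of pure
codimension $r-1$. Choosing coordinates adapted to this linear space, we get
quadrics $f_1,\dots,f_r,g_1,\dots,g_r$ without common zeros such that
\[
\sum_{i=1}^r f_ig_i=0\quad,\qquad V=\{f_1=\cdots=f_r=0\}\ne\emptyset\quad.
\]
Let $f_0=\sum g_iq_i$, where the $q_i$ are general quadrics, and let
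$I=(f_0,\dots,f_r)$. The $g_i$ have no common zero on $V$. So by Bertini's
theorem $I$ defines a nonsingular divisor $Z$ in $V$, of dimension $n$.

(1) Consider the family over $\Abb^1$, with coordinate $\tau$, defined by
$f_0$ and the $r$ quadrics $f_i+\tau q_i$. These equations satisfy
\[
\sum_i g_i(f_i+\tau q_i)=\tau f_0\quad.
\]
At each point of the fiber $Z$ over $\tau=0$ some $g_i$ is nonzero, so the
family is locally defined by $r$ equations. Since $Z$ is nonsingular of
codimension $r$, the family is smooth over a neighborhood of $\tau=0$. For
$\tau\ne0$ the equation $f_0$ is redundant. So $Z$ is a flat limit of
nonsingular complete intersections of $r$ quadrics. In particular it is
connected, of degree $2^r$. By the result quoted above,
\[
\zeta_I(t)=\frac{2^rt^r+4\cdot2^rt^{r+1}}{(1+2t)^r(1+4t)}
=\frac{(2t)^r}{(1+2t)^r}\quad.
\]

(2) The ideal sheaf of $Z$ in $V$ is $\cO_V(-4)$, so every form of degree $<4$
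vanishing on $Z$ vanishes on $V$. Suppose that $Z$ is a complete intersection
of degrees $a_1,\dots,a_r$. By~(1), the two leading coefficients of its Hilbert
polynomial give $\prod a_i=2^r$ and $\sum a_i=2r$. By the inequality of the
arithmetic and geometric means, all the $a_i$ equal $2$. Then $Z$ contains
$V$, which is absurd.

(3) Let $J\subseteq I$ be a homogeneous reduction with no minimal generator of
degree~$4$. Then $f_0$ satisfies an equation
$f_0^s+p_1f_0^{s-1}+\cdots+p_s=0$, with $p_i\in J^i$ homogeneous of degree
$4i$. Modulo the ideal of $V$, the ideal $J$ is generated in degrees $\ge5$, so
every $p_i$ vanishes on $V$. Hence $f_0$ vanishes on $V$, a contradiction.
\end{proof}

Thus the degrees of a minimal homogeneous reduction, which account for all the
poles of the Segre zeta function by~\cite{A}, need not all give poles, even
when the ideal defines a nonsingular variety.

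\end{document}
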